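# Resummed, fully relativistic extreme-mass-ratio-inspiral waveforms with guaranteed accuracy at arbitrary eccentricity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast relativistic templates for extreme-mass-ratio inspirals store and sum their harmonic modes one at a time. The number of modes grows as $(1-e)^{-3/2}$ with eccentricity $e$, and current models stop at $e=0.9$. We show that this growth can be removed for eccentric, inclined Kerr orbits. For each multipole and polar index, all radial harmonics in a given frequency band are samples of one holomorphic function. Away from the separatrix, $O(\ln^2(1/\delta))$ values of this function determine them to total error $\delta$, uniformly for $0\le e<1$, and the radial mode sum can then be done in closed form at the same cost. For eccentric orbits, approaching the separatrix adds only logarithmic factors. The homogeneous Teukolsky equation is solved only at fixed frequencies that do not depend on the orbit. We also obtain a global amplitude fit of polylogarithmic size with a proven error bound. The results are analytical, and no implementation is reported.

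---

***Introduction.*** The space mission LISA will follow stellar-mass objects through many thousands of orbits around massive black holes. Finding and characterizing these extreme-mass-ratio inspirals (EMRIs) calls for templates that are both relativistic and cheap. The two demands conflict most at high eccentricity, which is expected from a principal EMRI formation channel [1]. The signal is then a train of short bursts, and a very large number of harmonics is needed to describe it.

Chua, Katz, Warburton and Hughes [2] first made relativistic templates fast. They fitted the Schwarzschild mode amplitudes with a reduced basis and a neural network, and obtained mismatches $\lesssim5\times10^{-4}$ for $e\le0.7$ with radial indices $|n|\le30$. The successor model covers equatorial Kerr orbits with $e\le0.9$ and $|n|\le55$ [3]. Sheridan and Nasipak [4] found that its mode truncation causes mismatches of up to about $0.3$ at initial eccentricities $\gtrsim0.75$, and enlarged the radial range to $-157\le n\le183$. For inclined orbits, a network trained on post-Newtonian data reaches a median mode-distribution error of about $10^{-3}$ [5]. Improved quadratures help with individual amplitudes [6,7], and Rivera Orona and Hughes [7] compute them reliably at $e=0.99$. All of these approaches handle each radial harmonic separately, and their errors are assessed numerically.

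In this Letter, we replace the list of radial harmonics by a representation whose size stays bounded as $e\to1$. We move the source integral onto a complex contour where it decays away from periapsis. This defines a spectrum that is holomorphic in frequency and agrees *exactly* with the amplitudes at the orbital harmonics. A short exponential sum approximates the spectrum, and turns the sum over $n$ into geometric series.

Several ingredients have precedents. At Newtonian order, Berry and Gair [8] obtained the parabolic burst spectrum as a limit of bound-orbit harmonics, and Loutrel [9] resummed those harmonics asymptotically. Contour deformation for oscillatory integrals [10] and windowed Fourier approximation [11] are standard tools. Our contribution is a relativistic construction that converges at every eccentricity, with uniform bounds on its error and cost.

***Adiabatic waveforms.*** We use geometric units with black-hole mass $M=1$. Write $\Delta=r^2-2r+a^2=(r-r_+)(r-r_-)$. Let $\mathcal O$ be the class of stable bound geodesics whose spin $a$, periapsis $r_2$ and polar angle satisfy

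$$0\le a\le a_*<1,\qquad r_++d\le r_2\le D,\qquad \sin\theta\ge s_0,$$

where $d,s_0>0$. The class contains prograde and retrograde orbits, eccentricities arbitrarily close to one, and orbits arbitrarily close to the separatrix.

We fix a multipole $(l,m)$ and a band $|\omega|\le\omega_c$, such as the Nyquist band of the template. The mode sets of [2–4] all lie in a band of this kind. The positive constants $C,c$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $(a_*,d,D,s_0,l,m,\omega_c)$.

The multipole contributes to the strain [12,13]

$$h=\frac{\mu}{d_L}\sum_{|\omega_{kn}|\le\omega_c}H_{kn}\,\mathrm e^{-i(m\Phi_\varphi+k\Phi_\theta+n\Phi_r)},\qquad \omega_{kn}=m\Omega_\varphi+k\Omega_\theta+n\Omega_r. \tag{1}$$

Here $\mu$ is the small mass and $d_L$ the distance. The amplitude $H_{kn}$ is $-2Z^\infty_{lmkn}/\omega_{kn}^2$ times the spheroidal harmonic in the viewing direction, and vanishes if $\omega_{kn}=0$. A trajectory supplies the instantaneous orbit and the three phases, and we take it as given.

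In Mino time $\lambda$, an orbit with constants $(E,L,Q)$ obeys

$$(dr/d\lambda)^2=[E(r^2+a^2)-aL]^2-\Delta[r^2+(L-aE)^2+Q].$$

This quartic is nonpositive at $r=0$ and nonnegative at $r_\pm$. Its roots therefore satisfy $0\le r_4\le r_-<r_+\le r_3<r_2\le r_1$. Define

$$\xi=\frac{r_2}{r_1}=\frac{1-e}{1+e},\qquad \eta=1-\frac{r_3}{r_2},\qquad \beta=(1-E^2)r_1r_2,$$

so that $\eta=0$ is the separatrix. In terms of $y=1/r$ and the Darwin anomaly $\chi$,

$$\begin{aligned}y&=[\xi+(1-\xi)\cos^2(\chi/2)]/r_2,\\ 1-r_3y&=\eta+(1-\eta)(1-\xi)\sin^2(\chi/2),\\ V\equiv d\chi/d\lambda&=[\beta(1-r_3y)(1-r_4y)]^{1/2}.\end{aligned} \tag{2}$$

The $r^3$ and $r^2$ coefficients of the quartic give $\beta=2r_1r_2/\sum_ir_i\asymp1$ and $\beta\le a^2(1-E^2)+L^2+Q\le6\beta$. We measure the time spent whirling near periapsis by

$$\Lambda=\int_0^\pi\frac{d\chi}{\sqrt{1-r_3y}},\qquad \pi\le\Lambda\le C\min\Big\{\frac1{\sqrt\eta},\ \frac{\ln(2/\eta)}{\sqrt e}\Big\}. \tag{3}$$

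The bounds follow from the second line of (2). In particular, $\Lambda$ stays finite as $e\to1$.

Let $z=\max|\cos\theta|$ and $b=L^2/(1-z^2)+a^2(1-E^2)$. The polar equation is

$$(d\cos\theta/d\lambda)^2=(z^2-\cos^2\theta)\,[b-a^2(1-E^2)\cos^2\theta].$$

Since $a^2(1-E^2)+L^2+Q$ lies in $[b,2b]$, we have $b\asymp1$. Hence $\cos\theta$ is a Jacobi function of modulus at most $z\le(1-s_0^2)^{1/2}$, with Mino frequency $\Upsilon_\theta\asymp1$. Let $w$ be its angle variable.

Split $t=t_r+t_\theta(w)$ and $\varphi=\varphi_r+\varphi_\theta(w)$. The polar parts are periodic. The radial parts contain all the secular growth and vanish, as does $\lambda$, at $\chi=0$. By compactness there is a $\sigma>0$ such that $\theta,t_\theta,\varphi_\theta$ are holomorphic and bounded for $|\mathrm{Im}\,w|\le\sigma$, with $|\sin\theta|\ge s_0/2$. The same holds for nearby complex values of $(a,E,L,z)$, with holomorphic dependence on them.

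The functions $y^2dt_r/d\lambda$ and $d\varphi_r/d\lambda$ are bounded rational functions of $y$, with poles only at $1/r_\pm$. The first is at least one on the orbit, because $dt/d\lambda=(r^2+a^2\cos^2\theta)\,dt/d\tau$ and $dt/d\tau\ge1$. Now $y\asymp\xi+(\pi-|\chi|)^2$, and $1-r_3y\ge1/2$ where $r>2D$. Integrating separately over $r\le2D$ and $r>2D$ gives, for real $|\chi|\le\pi$,

$$|t_r(\chi)|\le C(\Lambda+r^{3/2}),\qquad T\equiv2\pi/\Omega_r\asymp\Lambda+(1-e)^{-3/2}. \tag{4}$$

We use the standard Mino-time formula for the amplitudes [12], which is Eqs. (2.36)–(2.37) of [7]. Eliminating $n$ in favor of $\omega_{kn}$ puts it in the form

$$H_{kn}=\frac1T\int_{-\pi}^{\pi}I_k(\chi,\omega_{kn})\,d\chi, \tag{5}$$

$$I_k=\frac{S(\vartheta)}{\omega^2WV}\,\mathrm e^{i(\omega t_r-m\varphi_r-k\Upsilon_\theta\lambda)}\oint\frac{dw}{2\pi}\,\mathrm e^{i(kw+\omega t_\theta-m\varphi_\theta)}\sum_{j=0}^2B_j\,\partial_r^jR^{\rm in}. \tag{6}$$

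Here $S$ is the spheroidal harmonic and $\vartheta$ the viewing angle. The radial solution $R^{\rm in}$ and the Wronskian $W$ are defined below.

Up to constants, the $B_j$ are $dt/d\lambda$ times the usual source coefficients [12,14]. They are linear in $S,S',S''$, evaluated on the orbit, and polynomial in $\omega,E,L,dr/d\lambda,d\theta/d\lambda$. Their only denominators are powers of $\Delta$, $r\pm ia\cos\theta$ and $\sin\theta$. When $dr/d\lambda=O(r^2)$, the three projections $C_{nn},C_{n\bar m},C_{\bar m\bar m}$ of the source are of orders $r^{-2},r^{-3},r^{-4}$, each divided by $dt/d\tau$. They enter with factors of orders $1,r,r^2$ respectively. Thus $B_j=O(1)$ at large $r$, and we need nothing else about these coefficients.

***Black-hole response.*** The homogeneous radial equation is

$$\Delta R''-\Delta'R'+\Big[\frac{K^2+4i(r-1)K}{\Delta}-8i\omega r-\bar\lambda\Big]R=0, \tag{7}$$

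where $K=(r^2+a^2)\omega-am$, and the angular eigenvalue $\bar\lambda$ equals $\lambda_0=(l-1)(l+2)$ at $\omega=0$. We normalize

$$R^{\rm in}\sim(r-r_+)^{2-i\nu},\quad \nu=\frac{K(r_+)}{r_+-r_-},\qquad R^{\rm up}\sim r^3(r/2)^{2i\omega}\mathrm e^{i\omega r},$$

at the horizon and at infinity respectively. Their Wronskian is $W=(R^{\rm in}\partial_rR^{\rm up}-R^{\rm up}\partial_rR^{\rm in})/\Delta$.

We use mode stability on the real axis [15,16]: for $|a|<1$ and real $\omega\ne0$, no nonzero solution is both ingoing at the horizon and outgoing at infinity. Equivalently, $W\neq0$. The low-frequency scaling of $W$ is also known [14], but we need it uniformly at complex frequency and therefore derive it.

**Lemma 1.** *There is a $\gamma>0$ with the following property. Let $0<|\omega|\le3\omega_c$ with $|\arg(\pm\omega)|\le\gamma$, and let $a$ lie in a small complex neighborhood of $[0,a_*]$. Then $S$, $R^{\rm in}$ and $1/W$ are holomorphic in $(a,\omega)$, and $S$ is bounded. For $|r-r_+|\ge d/4$, $|\arg(r-r_+)|\le\pi/4$ and $j\le2$,*

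$$\Big|\frac{\partial_r^jR^{\rm in}}{\omega^2W}\Big|\le C|\omega|^2|r|^4\,\mathrm e^{C|\omega r|}. \tag{8}$$

*Proof.* For real $a\omega$ the angular eigenvalues are simple, and the angular operator depends on $a\omega$ through a bounded polynomial perturbation. Hence $\bar\lambda$ and $S$ are holomorphic near any compact real interval of $a\omega$ [17]. The angular equation continues $S$ to complex $\theta$ away from the poles.

The Frobenius recursion for $R^{\rm in}$ has denominators $j(j+2-2i\nu)$ with $j\ge1$, which do not vanish for nearly real $\nu$. So $R^{\rm in}$ is holomorphic in $(a,\omega)$, including at $\omega=0$. It is therefore uniformly bounded at bounded $r$.

For large $r$ with $|\omega r|\le1$, the vector $X=(R,rR')$ satisfies

$$rX'=\Big[\begin{pmatrix}0&1\\ \lambda_0&3\end{pmatrix}+O\big(|r|^{-1}+|\omega r|\big)\Big]X. \tag{9}$$

The matrix has eigenvalues $l+2$ and $1-l$. The perturbation has bounded integral against $|dr/r|$ along rays in this zone, so Grönwall's inequality gives $|X|\le C|r|^{l+2}$. For $|\omega r|\ge1$, the vector $(R,R'/\omega)$ obeys a linear system with matrix $O(|\omega|)$. Together with (7), this yields

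$$|\partial_r^jR^{\rm in}|\le C|r|^{l+2}\mathrm e^{C|\omega r|}.$$

It remains to prove $|W|\ge c|\omega|^{-l-2}$, since the leftover factor $|\omega r|^{l-2}$ can be absorbed in the exponential. Away from $\omega=0$, this follows from mode stability and compactness when $\gamma$ is small.

At $\omega=0$, Eq. (7) is hypergeometric, and

$$R^{\rm in}\propto(r-r_+)^{2-i\nu}(r-r_-)^{2+i\nu}\,{}_2F_1\Big(2-l,\,l+3;\,3-2i\nu;\,\frac{r_+-r}{r_+-r_-}\Big).$$

The last factor is a polynomial of degree exactly $l-2$. Hence $R^{\rm in}\sim C_\infty r^{l+2}$, with $C_\infty$ bounded away from zero. Integrate (9) from a large fixed $r_0$ to $r=\zeta_0/|\omega|$, where $\zeta_0$ is small and fixed. As $\omega\to0$,

$$r^{-l-2}X^{\rm in}=C_\infty\,(1,\ l+2)+O(r_0^{-1}+\zeta_0)+o(1). \tag{10}$$

Next put $\zeta=\omega r$ and $R^{\rm up}=\omega^{-3}(2\omega)^{-2i\omega}f(\zeta)$, with $-\pi/2<\arg\omega<3\pi/2$. In the variable $\zeta$, the coefficients of (7) are holomorphic in $(1/\zeta,\omega,a)$, including at $\omega=0$. The solution $f\sim\zeta^{3+2i\omega}\mathrm e^{i\zeta}$ is recessive as $\zeta\to i\infty$, so it is holomorphic in these parameters too [18]. At $\omega=0$ it solves

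$$\zeta^2f''-2\zeta f'+(\zeta^2-4i\zeta-\lambda_0)f=0.$$

Substitution gives

$$f=\mathrm e^{i\zeta}\sum_{j=0}^{l+2}f_j\zeta^{3-j},\qquad f_0=1,\qquad f_{j+1}=\frac{(j-l-2)(j+l-1)}{2i(j+1)}f_j,$$

and $f_{l+2}\ne0$. At $r=\zeta_0/|\omega|$ we therefore have

$$\omega^3\zeta^{l-1}X^{\rm up}=f_{l+2}\,(1,\ 1-l)+O(\zeta_0)+o(1).$$

Combining this with (10),

$$\omega^{l+2}W=-(2l+1)C_\infty f_{l+2}+O(r_0^{-1}+\zeta_0)+o(1).$$

Choose $r_0$ large, then $\zeta_0$ small, and then $|\omega|$ small. The right side is then bounded away from zero. ∎

***Continuous spectrum.*** On the real orbit, the integrand (6) oscillates more and more rapidly as $e\to1$, with an envelope that grows toward apoapsis. The following lemma removes both difficulties.

**Lemma 2.** *After reducing $\gamma$, each orbit in $\mathcal O$ has functions $F_k$, holomorphic on*

$$\mathcal D=\{\omega:\ 0<|\mathrm{Re}\,\omega|\le2\omega_c,\ \ |\mathrm{Im}\,\omega|\le\gamma\min(|\mathrm{Re}\,\omega|,1/\Lambda)\},$$

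*such that $H_{kn}=F_k(\omega_{kn})/T$ for $0<|\omega_{kn}|\le\omega_c$, and*

$$|F_k(\omega)|\le C\mathrm e^{-\sigma|k|/2}\min\{\Lambda|\omega|^{-1/3},\ T|\omega|^{2/3}\}. \tag{11}$$

*Proof.* We take $\mathrm{Re}\,\omega>0$. For $\mathrm{Re}\,\omega<0$, reflect the contour in the real axis.

For real $x\in[-\pi,\pi]$, define

$$v(x)=\sqrt{y(x)\,[1-r_3y(x)]}\le1.$$

By (2), $y'(x)^2=(y-1/r_1)(1/r_2-y)\le v^2/r_3\le v^2$. It follows that $|v'|\le1/2$.

Let $\kappa$ be small. Since $y''$ is bounded, $y(\chi)-y(x)=O(\kappa v^2)$ on the disc $|\chi-x|\le2\kappa v(x)$. Therefore $y$, $1-r_3y$, $V$ and $y^2dt_r/d\lambda$ all stay within a factor $1+O(\kappa)$ of their values at $x$. In particular, $dt_r/d\chi=t_r'(x)[1+O(\kappa)]$ on the disc.

In the remaining estimates, $r$ means $r(x)$. We have $v\,t_r'(x)\asymp r^{3/2}$ and $v/V\le C$. On the smaller disc

$$\Xi_x=\{\chi:\ |\chi-x-i\kappa v|\le\kappa v/2\},$$

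these facts and (4) give

$$\mathrm{Im}\,t_r\ge c\kappa r^{3/2},\qquad |t_r|\le C(\Lambda+r^{3/2}),\qquad |\mathrm{Im}\,\lambda|+|\mathrm{Im}\,\varphi_r|\le C\kappa. \tag{12}$$

Fix $\kappa$ so small that $\Upsilon_\theta|\mathrm{Im}\,\lambda|\le\sigma/4$ and that $r(\chi)$ lies in the region of Lemma 1. Define

$$F_k(\omega)=\int_{\mathcal C}I_k(\chi,\omega)\,d\chi,\qquad \mathcal C:\ \chi=x+i\kappa v(x),\quad-\pi\le x\le\pi. \tag{13}$$

The integrand is holomorphic between $\mathcal C$ and the real axis. At $\omega=\omega_{kn}$, the phase $\omega t_r-m\varphi_r-k\Upsilon_\theta\lambda$ advances by $2\pi n$ over one radial period, so $I_k$ is $2\pi$-periodic. The two vertical segments joining $\mathcal C$ to the real axis then cancel. Cauchy's theorem gives $H_{kn}=F_k(\omega_{kn})/T$.

Put $u=|\omega|r^{3/2}$. For $\omega\in\mathcal D$ and small $\gamma$, Eq. (12) implies

$$|\mathrm e^{i\omega t_r}|\le\exp\big[-c\,\mathrm{Re}\,\omega\;r^{3/2}+C|\mathrm{Im}\,\omega|(\Lambda+r^{3/2})\big]\le C\mathrm e^{-cu}.$$

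Since $|\omega|r\le Cu^{2/3}$, this decay absorbs the exponential in (8). Shifting the $w$ contour by $i\sigma\,\mathrm{sgn}\,k$ supplies a factor $\mathrm e^{-\sigma|k|}$, while $|\mathrm e^{-ik\Upsilon_\theta\lambda}|\le\mathrm e^{\sigma|k|/4}$. Thus, on $\Xi_x$,

$$|I_k|\le C\mathrm e^{-\sigma|k|/2}\,\frac{|\omega|^2r^4\,\mathrm e^{-cu}}{V(x)}. \tag{14}$$

Now $|\omega|^2r^4\mathrm e^{-cu}\le C|\omega|^{2/3}r^2$ and $\int r^2dx/V\le T$. This proves the second bound in (11).

For the first bound, the region $r\le2D$ contributes at most $C\Lambda|\omega|^2$. Elsewhere $V\asymp1$ and $r\le Cs^{-2}$, where $s=\pi-|x|$. Also $|\omega|^2r^4\mathrm e^{-cu}\le C|\omega|^{-2/3}$. This region therefore contributes at most

$$C\int_0^\infty\min\{|\omega|^{-2/3},\ |\omega|^2s^{-8}\}\,ds\le C|\omega|^{-1/3}.\qquad∎$$

The harmonics have spacing $2\pi/T$. Apply the second bound in (11) to the nearest harmonic on each side of zero. Apply the first bound to the others, and compare their sum with an integral. For $0<s\le\omega_c$, this gives

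$$\sum_{n:\,|\omega_{kn}|\le s}|H_{kn}|\le C\Lambda\,\mathrm e^{-\sigma|k|/2}s^{2/3}. \tag{15}$$

***Resummed amplitudes.*** Choose an integer $q\ge2$ and an upper bound $\Lambda_*$ for $\Lambda$. We discard the modes with $|k|>q$ or $|\omega_{kn}|<\mathrm e^{-q}$. We tile the remaining frequencies with panels of center $\omega_0$ and half-width

$$\rho=\frac\gamma8\min(|\omega_0|,1/\Lambda_*).$$

The panels grow geometrically up to $|\omega|=1/\Lambda_*$ and have constant width beyond it, so there are $O(\Lambda_*+q)$ of them. In the coordinate $s=(\omega-\omega_0)/\rho$ of any panel, the rectangle $|\mathrm{Re}\,s|\le3$, $|\mathrm{Im}\,s|\le1/2$ lies in $\mathcal D$.

We approximate $F_k$ on each panel with an error-function window [11], and estimate the error by the usual contour method [19].

**Lemma 3.** *Let $f$ be holomorphic on this rectangle, with $|f|\le B$. Put*

$$g(s)=\sqrt{q/\pi}\int_{-2}^2\mathrm e^{-q(s-s')^2}ds'.$$

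*Let $\hat f(s)=\sum_{|j|\le2q}c_j\mathrm e^{i\pi js/3}$ interpolate $fg$ at the points $6j/(4q+1)$, $|j|\le2q$. Then $|c_j|\le B$, and $|f-\hat f|\le CB\mathrm e^{-3q/4}$ on $[-1,1]$.*

*Proof.* The $c_j$ are discrete Fourier coefficients of $fg$, and $0<g<1$ on the real axis. This gives the first claim. With $N_0=4q+1$, the residue theorem on the rectangle gives

$$(fg-\hat f)(s)=\frac1{12i}\oint\frac{\sin(N_0\pi s/6)}{\sin(N_0\pi s'/6)}\,\frac{f(s')g(s')}{\sin[\pi(s'-s)/6]}\,ds'.$$

The last denominator is bounded away from zero for $s\in[-1,1]$. On the horizontal sides, $|g|\le\mathrm e^{q/4}$ and $|\sin(N_0\pi s'/6)|\ge c\,\mathrm e^{\pi q/3}$. On the vertical sides, $|g|\le\mathrm e^{q/4}\,\mathrm{erfc}\sqrt q\le\mathrm e^{-3q/4}$, and $|\sin(N_0\pi s'/6)|\ge1$ because $N_0$ is odd. Finally, $|1-g|\le\mathrm{erfc}\sqrt q\le\mathrm e^{-q}$ on $[-1,1]$. ∎

For a harmonic in a given panel, our amplitude model is

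$$\hat H_{kn}=\frac1T\sum_{|j|\le2q}c_{kj}\,\mathrm e^{i\tau_j(\omega_{kn}-\omega_0)},\qquad\tau_j=\frac{\pi j}{3\rho}. \tag{16}$$

The $c_{kj}$ come from one fast Fourier transform of the windowed values of $F_k$. Over all panels, the number of sampling frequencies is $O(J)$, where

$$J=(\Lambda_*+q)\,q.$$

These frequencies are real, and they are the same for every orbit with $\Lambda\le\Lambda_*$.

The individual amplitudes never have to be formed. Suppose that a panel contains $N$ consecutive in-band harmonics, with mean index $\bar n$ and mean frequency $\bar\omega$. Summing the geometric series gives

$$\sum_n\hat H_{kn}\mathrm e^{-in\Phi_r}=\frac{\mathrm e^{-i\bar n\Phi_r}}{T}\sum_{|j|\le2q}c_{kj}\,\mathrm e^{i\tau_j(\bar\omega-\omega_0)}\,\frac{\sin(N\psi_j/2)}{\sin(\psi_j/2)}, \tag{17}$$

where $\psi_j=\tau_j\Omega_r-\Phi_r$ and the quotient is extended by continuity. The cost is $O(q)$, however large $N$ is.

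***Evaluation and global fit.*** We now compute $F_k$ at the sampling frequencies, for $|k|\le q$, to accuracy $C\Lambda\mathrm e^{-q}$. We count exact arithmetic operations. Elementary functions and the closed-form geodesic functions [20] have unit cost.

There are four approximations. Each one introduces an error of at most $C\mathrm e^{-2q}$ times the integral of the right side of (14), taken at $k=0$ and with a smaller $c$. This is enough, because that integral is at most $C\Lambda|\omega|^{-1/3}\le C\Lambda\mathrm e^{q/3}$.

1. Drop the part of $\mathcal C$ where $u>C_1q$, with $C_1$ a large constant. On the remainder, $\ln r=O(q)$.

2. Replace the remainder by chords of length comparable to $\kappa v$ and at most $\kappa v/8$. Their number is $O(1+\int dx/v)=O(\Lambda+q)$. Each chord has its Bernstein ellipse of parameter $4$ inside a disc $\Xi_x$. Gauss quadrature with $q$ nodes therefore has error $O(16^{-q})$ relative to (14) [21]. This uses $O(J)$ nodes in total.

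3. Use the trapezoidal rule in $w$. Holomorphy in $|\mathrm{Im}\,w|\le\sigma$ means that $O(q)$ points suffice [19]. One fast Fourier transform returns all $|k|\le q$.

4. Evaluate $\partial_r^jR^{\rm in}/(\omega^2W)$ from Taylor series about the radii $r_++d(9/8)^i$, of which $O(q)$ are needed. Equation (8) holds on the disc about each center that extends halfway to $r_+$. For small $\kappa$, every node lies within half that radius of some center, so order $3q$ suffices. The angular functions are stored likewise, as Chebyshev series of order $O(q)$.

The stored data comprise $O(Jq^2)$ numbers. They depend on the spin but not on the orbit. Each pair of a frequency and a contour node costs $O(q\ln q)$ operations, so one orbit costs $O(J^2q\ln q)$.

The coefficients can also be fitted over the space of orbits, as the amplitudes are in [2]. Regard the nine constants $(a,E,L,z,\beta,r_4,r_2,\xi,\eta)$ as independent complex variables in (2), (6) and (13). About a physical orbit, take the polydisc with radii

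$$\epsilon'\xi(1-\xi+\eta)\ \text{ in }\xi,\qquad \epsilon'\eta\ \text{ in }\eta,\qquad \epsilon'\ \text{ in the others},\qquad \epsilon'=\epsilon/\Lambda_*. \tag{18}$$

We have $y(x)\ge c\xi$ and $1-r_3y(x)\ge c\,[\eta+(1-\xi+\eta)\sin^2(x/2)]$. By (2), the quantities $y$, $1-r_3y$, $V$ and $y^2dt_r/d\lambda$ therefore change by relative amounts $O(\epsilon')$ on the discs used in Lemma 2.

Integrating from $\chi=0$ shows that $t_r$ changes by $O(\epsilon r^{3/2})$, and that $\varphi_r$ and $\Upsilon_\theta\lambda$ change by $O(\epsilon)$. The endpoints $\pm\pi+i\kappa v(\pi)$ are holomorphic in the constants, and the perturbed contours stay inside the discs $\Xi_x$. For a small fixed $\epsilon$, the bound (14) survives. Hence $F_k$ is holomorphic on the polydisc and is bounded there by $C\Lambda|\omega|^{-1/3}$.

On a box whose sides are a small fixed fraction of the radii (18), tensor Chebyshev interpolation of degree $O(q)$ then reaches the required accuracy [21]. The orbits with $\xi\ge\xi_*$, $\eta\ge\eta_*$ and $\Lambda\le\Lambda_*$ are covered by $O(\Lambda_*^9\ln^2[2/(\xi_*\eta_*)])$ such boxes.

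The nine variables are redundant, and any analytic parametrization of the orbits reduces their number. For the Schwarzschild orbits of [2] we have $a=z=r_4=0$, $r_2=p/(1+e)$, and

$$p=\frac{6+2e-4\eta}{1-\eta},\quad E^2=\frac{(p-2)^2-4e^2}{p(p-3-e^2)},\quad L^2=\frac{p^2}{p-3-e^2},\quad\beta=\frac{p(p-4)}{p-3-e^2}.$$

These are analytic in $(\xi,\eta)$ up to and including $e=1$ and the separatrix. The fit then has two variables and $O(\Lambda_*^2\ln^2[2/(\xi_*\eta_*)])$ boxes. It includes the region of small $p$ and large $e$ that [2] excludes.

***Results.*** The preceding estimates combine as follows.

**Theorem.** *Let $q\ge2$ and $J=(\Lambda_*+q)q$. For every orbit in $\mathcal O$ with $\Lambda\le\Lambda_*$:*

*(i) The model (16) has $O(J)$ coefficients for each $|k|\le q$. With discarded modes set to zero, it satisfies*

$$\sum_{|\omega_{kn}|\le\omega_c}|\hat H_{kn}-H_{kn}|\le\delta\equiv C\Lambda_*\mathrm e^{-cq}. \tag{19}$$

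*(ii) Given these coefficients, the sum over all radial harmonics takes $O(J)$ operations for each $k$, at any values of the phases.*

*(iii) All the coefficients can be computed in $O(J^2q\ln q)$ operations, from $O(Jq^2)$ stored numbers that do not depend on the orbit. They can instead be taken from the piecewise polynomial fit above. In both cases (19) holds.*

*Proof.* By (15), discarding $|k|>q$ contributes $C\Lambda\mathrm e^{-\sigma q/2}$ to the error. Discarding $|\omega_{kn}|<\mathrm e^{-q}$ contributes $C\Lambda\mathrm e^{-2q/3}$.

By Lemmas 2 and 3, a retained mode has error at most

$$C\Lambda\,\mathrm e^{-\sigma|k|/2}\,\mathrm e^{-3q/4}\,|\omega_{kn}|^{-1/3}/T.$$

The sum of $|\omega_{kn}|^{-1/3}/T$ over the retained $n$ is at most $C(1+\mathrm e^{q/3}/T)$. These modes therefore contribute $C\Lambda\mathrm e^{-5q/12}$ in total. This proves (i).

Part (ii) follows by applying (17) to each panel.

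For (iii), an error $C\Lambda_*\mathrm e^{-q}$ in the sampled values changes each $\hat H_{kn}$ by at most $Cq\Lambda_*\mathrm e^{-q}/T$. There are $O(qT)$ retained modes, so the added error is $O(q^2\Lambda_*\mathrm e^{-q})$. The operation counts were established above. ∎

A tolerance $\delta$ thus requires $q=O(\ln(\Lambda_*/\delta))$. By (3),

$$J=\begin{cases}O\big(\ln^2(1/\delta)\big)&\text{for all }0\le e<1,\ \text{if }\eta\text{ is bounded below},\\[2pt] O\big(\ln^2[1/(\eta\delta)]\big)&\text{for all }\eta>0,\ \text{if }e\text{ is bounded below}.\end{cases} \tag{20}$$

For equatorial orbits only $k=0$ occurs. Finitely many multipoles are handled by adding their errors.

Since (19) bounds a sum of absolute values, it holds whatever the phases are. Along any trajectory that stays in the stated class, the strain (1) is reproduced to within $(\mu/d_L)\delta$ at every time. Let $(\mu/d_L)h_{\rm rms}$ be the root-mean-square strain of the sampled signal. A relative $L^2$ error $\varepsilon<1$ gives a mismatch of at most $1-\sqrt{1-\varepsilon^2}\le\varepsilon^2$. The unweighted mismatch used in [2] is therefore at most $(\delta/h_{\rm rms})^2$ whenever $\delta<h_{\rm rms}$.

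No choice of individual modes can achieve (20) as $e\to1$. Let $\mathcal N=T\sum|H_{kn}|^2$ be the phase-averaged squared signal per radial period, summed over the band.

**Proposition.** *Any $N$ modes contribute at most $C\Lambda^2(N/T)^{1/3}$ to $\mathcal N$. A sum of $N$ modes with arbitrary coefficients has phase-averaged mismatch at most $1/2$ only if*

$$N\ge c\,\mathcal N^3\Lambda^{-6}(1-e)^{-3/2}. \tag{21}$$

*Proof.* Number the harmonics on either side of zero by $j=0,1,\dots$. The two bounds in (11) give

$$T|H_{kn}|^2\le C\Lambda^2\,\mathrm e^{-\sigma|k|}\,T^{-1/3}(1+j)^{-2/3}.$$

Summing at most $N$ terms for each $k$ proves the first claim. The modes are orthogonal under phase averaging, so an overlap of at least $1/2$ requires them to carry $\mathcal N/4$. Equation (4) then gives (21). ∎

Consider orbits that converge to a parabolic one with $\eta>0$. By (14) and dominated convergence, $F_k$ converges locally uniformly to the spectrum of the parabolic burst. Taking Riemann sums,

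$$\liminf\mathcal N\ge\frac1{2\pi}\sum_k\int_{-\omega_c}^{\omega_c}|F_k|^2\,d\omega.$$

Provided that this burst is not identically zero, the number of modes in any mode-by-mode template must grow at least as $(1-e)^{-3/2}$. At the same absolute accuracy $\delta$, the number of terms in (17) stays bounded. At fixed mismatch it grows only as $\ln^2[1/(1-e)]$, because the phase-averaged $h_{\rm rms}^2$ equals $\mathcal N/T$.

***Conclusion.*** The radial harmonics of a relativistic EMRI need not be computed, stored or summed individually. For eccentric, inclined Kerr orbits, all three tasks can be done at a cost polylogarithmic in the tolerance, with an error bound that is uniform as $e\to1$. This replaces the power-law growth in the mode sets of [2–4], and eliminates the in-band radial truncation error identified in [4]. The contour (13) also removes the growth of the source integrand toward apoapsis, which underlies the loss of precision reported in [7].

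The result has limits. We have not evaluated the constants, so we make no claim about wall times or about the eccentricity at which resummation overtakes direct summation. The constants depend on the multipole and the band, and are not controlled for extremal spin or exactly polar orbits. When $e$ and $\eta$ are both small, $\Lambda$ can grow as $\eta^{-1/2}$ and the cost is no longer logarithmic in $\eta$. Finally, the theorem concerns the generation of the waveform (1) from a given trajectory. It does not bound errors in the trajectory, or in the adiabatic approximation itself, which requires the orbit to change little over one radial period. Extending the construction to the horizon amplitudes and the fluxes is the natural next step toward complete templates at $e>0.9$.
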